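\documentclass[12pt]{amsart}
\title{Strongly stable fields without Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Mm}{\mathbb{M}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ai}{AI statement}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johnson and Ye that an infinite strongly stable field $K$ is algebraically closed. We show that every definable finite-to-one map $K^n \to K^n$ has generic image, and apply this to two polynomial maps. The proof is the same in all characteristics and uses no Galois theory.
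\end{abstract}

\maketitle

\section{Introduction}

A theory is \emph{strongly dependent} if it satisfies the following condition:
\begin{itemize}
\item Whenever $I_0, I_1, I_2, \ldots$ are mutually indiscernible sequences and $b$ is a finite tuple, at least one $I_i$ is indiscernible over $b$.
\end{itemize}
As usual, the terms of $I_i$ are tuples, whose length may depend on $i$. The notion is due to Shelah; see \cite{Shelah} or \cite[Chapter~4]{Simon}. The stable theories with this property are called \emph{strongly stable}, and they properly include the superstable theories.

Johnson and Ye \cite{JY} recently settled a question of Shelah \cite[Question~5.35(2)]{Shelah} by proving the following theorem, in which the field may carry extra structure.
\begin{theorem}[{= Theorem~\ref{thm:copy}}] \label{thm:main}
Every strongly stable field is finite or algebraically closed.
\end{theorem}
The purpose of this note is to give a simpler proof. Other results on infinite stable fields that are close to Theorem~\ref{thm:main} include these:
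\begin{itemize}
\item The $\omega$-stable case is due to Macintyre \cite{Macintyre}, the superstable case to Cherlin and Shelah \cite{CS}, and the case of finite dp-rank to Halevi and Palac\'in \cite{HP}.
\item Krupi\'nski and Pillay \cite{KP} proved perfectness in the strongly stable case, and separable closedness when the generic type has weight~1.
\item After \cite{JY} appeared, Conant, Freitag, Terry and Ye \cite{CFTY} showed that in positive characteristic, stability alone implies separable closedness. Together with \cite{KP}, this gives a second proof of Theorem~\ref{thm:main} in positive characteristic.
\end{itemize}
Both known routes to Theorem~\ref{thm:main} treat three kinds of extension separately. Inseparable extensions are excluded by \cite{KP}, Artin--Schreier extensions by Scanlon's theorem (see \cite{KSW}), and Galois theory reduces what remains to Kummer extensions. To handle these, Johnson and Ye compute the stabilizer of the type of a generic $\ell$th power, and then use canonical bases and forking calculus to build a finite-to-one map $K^{N+1} \to K^N$.

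We treat all finite extensions at once, and need none of these steps. The only result on stable fields that we quote is the uniqueness of the generic type, which is also used in \cite{JY} and \cite{CFTY}. The main point is Lemma~\ref{lem:key}: every definable finite-to-one map $f : K^n \to K^n$ has generic image. If the image is not generic, we recover both $a$ and $b$, up to finitely many choices, from $f(b) + ac$, where $c$ is a generic vector and $a$ lies in a suitable infinite set of scalars. Iterating this contradicts strong dependence.

Two parts of the argument are borrowed. The iteration along an indiscernible array is adapted from \cite[Lemma~2.4]{JY}, which in turn comes from \cite[Proposition~2.3]{KP}. The final step, in which a generic polynomial is factored in two ways, is a form of a known argument going back to Wheeler \cite{Wheeler}; see also \cite{PP} and \cite[Theorem~1]{KTW}. In \cite{PP} and \cite{KTW} that argument relies on a dimension or a pregeometry. Our contribution is Lemma~\ref{lem:key}, which makes it available under strong stability.

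\section{The proof}

Let $\Mm$ be a monster model of a stable theory, and let $K$ be an infinite field definable in $\Mm$. Stability and strong dependence are preserved when we name finitely many parameters, and we do so freely. In particular, we take $K$ to be 0-definable.

\begin{fact}[{\cite[Theorem~5.10]{Poizat}}] \label{fact:generic}
The group $(K,+)$ has a unique global generic type $p$, which is also the unique global generic type of $K^\times$.
\end{fact}

By uniqueness, $p$ is fixed by $\Aut(\Mm)$ and by every map $x \mapsto \lambda x + e$ with $\lambda \in K^\times$ and $e \in K$. Call a finite or infinite tuple from $K$ \emph{generic over} a small set $A$ if it is a Morley sequence of $p$ over $A$. By stability, the order of the entries does not matter. ``Generic'' alone means generic over $\varnothing$. All generic tuples in $K^n$ have the same type.

\begin{remark} \label{rem:generic}
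We will use three immediate consequences of the invariance of $p$.
\begin{enumerate}
\item If $c \in K^n$ is generic over $A$, and $\lambda \in K^\times$ and $e \in K^n$ are in $\dcl(A)$, then $\lambda c + e$ is generic over $A$. This follows by treating one coordinate at a time.
\item If $C$ is generic over $A$, then any two tuples from $A$ with the same type over $\varnothing$ have the same type over $C$. This is because the Morley powers of $p$ are $\Aut(\Mm)$-invariant.
\item The entries of a generic tuple are algebraically independent over the prime field. Indeed, $p$ is translation invariant, so it contains no algebraic formula.
\end{enumerate}
\end{remark}

The next lemma is standard.

\begin{lemma} \label{lem:minimal}
Let $\phi(x;y)$ be a formula, with $x$ ranging over $K$. There is an infinite definable set $X \subseteq K^\times$ such that for every $d$, the set $\{x \in X : \phi(x;d)\}$ is finite or cofinite in $X$.
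\end{lemma}
\begin{proof}
Otherwise, every infinite definable subset of $K^\times$ is cut into two infinite pieces by some instance of $\phi$. Cutting repeatedly, we get a binary tree of instances. Its branches give $2^{\aleph_0}$ distinct $\phi$-types over a countable set, contrary to stability.
\end{proof}

\begin{lemma} \label{lem:key}
Suppose $\Mm$ is strongly stable. If $f : K^n \to K^n$ is 0-definable and finite-to-one, then its image contains every generic tuple of $K^n$.
\end{lemma}
A useful example to keep in mind is the Frobenius map $f$ of an imperfect field. If $a$ lies in the subfield $f(K)$ and $c$ does not, then $c$ and $f(b) + ac$ determine $a$ and $b$. In general, the set $X$ from Lemma~\ref{lem:minimal} takes the place of this subfield.
\begin{proof}
Suppose not. The image $D = f(K^n)$ is 0-definable, so it then contains no generic tuple. By Lemma~\ref{lem:minimal}, there is an infinite definable $X \subseteq K^\times$ such that for all $b, c \in K^n$, the set
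\[
S(b,c) = \{x \in X : b - xc \in D\}
\]
is finite or cofinite in $X$. Name the parameters of $X$.

Let $A = (a_{i,j})_{i,j<\omega}$ be an array of distinct elements of $X$ whose rows $(a_{i,j})_{j<\omega}$ are mutually indiscernible. (For instance, cut a non-constant indiscernible sequence in $X$ of order type $\omega^2$ into consecutive rows.) Write $a_i$ for $a_{i,0}$. Choose $b_0, b_1, \ldots \in K^n$ such that the whole tuple $(b_0,b_1,\ldots)$ is generic over $A$. Since $a_i \ne 0$, we can define $c_i \in K^n$ by the equation
\begin{equation*}
b_i = f(b_{i+1}) + a_i c_i. \tag{$\ast$}
\end{equation*}
As $b_i$ is generic over $Ab_{>i}$, Remark~\ref{rem:generic}(1) shows that
\begin{equation*}
c_i \text{ is generic over } Ab_{>i}. \tag{$\dag$}
\end{equation*}

By ($\ast$), we have $a_i \in S(b_i,c_i)$. On the other hand, for $j > 0$ the tuple
\[
b_i - a_{i,j}c_i = f(b_{i+1}) + (a_i - a_{i,j})c_i
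\]
is generic, by ($\dag$) and Remark~\ref{rem:generic}(1), and so $a_{i,j} \notin S(b_i,c_i)$. Thus $S(b_i,c_i)$ is not cofinite in $X$. It is therefore finite, and $a_i \in \acl(b_i c_i)$. Because $f$ is finite-to-one, ($\ast$) gives $b_{i+1} \in \acl(b_i c_i)$ as well. By induction,
\begin{equation*}
a_i \in \acl(b_0 c_0 \cdots c_i) \quad \text{for all } i < \omega. \tag{$\ddag$}
\end{equation*}

Finally, $c_{>i}$ lies in $\dcl(Ab_{>i})$, so ($\dag$) shows that $C = (c_0,c_1,\ldots)$ is generic over $A$. By Remark~\ref{rem:generic}(2), the rows of $A$ are mutually indiscernible over $C$. Hence the sequences
\[
I_i = (a_{i,j}, c_0, \ldots, c_i)_{j<\omega} \qquad (i < \omega)
\]
are mutually indiscernible. By ($\ddag$), the infinitely many elements $a_{i,0}, a_{i,1}, \ldots$ cannot all have the same type over $b_0 c_0 \cdots c_i$. So no $I_i$ is indiscernible over $b_0$, contradicting strong dependence.
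\end{proof}

It remains to apply the lemma twice.

\begin{theorem} \label{thm:copy}
Every infinite field $K$ definable in a strongly stable theory is algebraically closed.
\end{theorem}
\begin{proof}
The conclusion is elementary, so we may work in $\Mm$. Let $L/K$ be a field extension of finite degree $n$. Identify $L$ with $K^n$ by choosing a basis, and name the structure constants. Identify the set of monic polynomials of degree $n$ in $K[t]$ with $K^n$ by taking coefficients. Consider the 0-definable maps $f, g : K^n \to K^n$ given by
\begin{align*}
f(x_1,\ldots,x_n) &= (t-x_1)\cdots(t-x_n), \\
g(\beta) &= \text{the characteristic polynomial of multiplication by $\beta$ on $L$}.
\end{align*}
Each $x_i$ is a root of $f(x_1,\ldots,x_n)$, and $\beta$ is a root of $g(\beta)$ by the Cayley--Hamilton theorem. A monic polynomial has finitely many roots in $L$, so both maps are finite-to-one.

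Let $P \in K^n$ be generic. By Lemma~\ref{lem:key}, there are $x_1,\ldots,x_n \in K$ and $\beta \in L$ with
\[
P = (t-x_1)\cdots(t-x_n) = g(\beta).
\]
Since $P(\beta) = 0$, the element $\beta$ is one of the $x_i$. So $\beta \in K$, and $P = g(\beta) = (t-\beta)^n$. The $n$ non-leading coefficients of $P$ therefore lie in the field generated by $\beta$ over the prime field, which has transcendence degree at most $1$. They are algebraically independent by Remark~\ref{rem:generic}(3), so $n = 1$.
\end{proof}

\begin{ai}
The argument and the text of this note were produced by an AI system, drawing on the work credited in the introduction.
\end{ai}

\end{document}
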